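\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,hmargin=2.7cm,vmargin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\title[Sufficiency of density conditions on the polydisc]{Sufficiency of the density conditions for lattice orbits of Bergman kernels on the polydisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi_\alpha$ be a holomorphic discrete series representation of $G=\mathrm{PSU}(1,1)^n$, $n\ge2$, of formal dimension $d_\alpha$. The orbit of a Bergman kernel $k_z$ under a lattice $\Gamma$ can only be complete if $\vol(G/\Gamma)d_\alpha\le|\Gamma_z|^{-1}$. The converse is proved here for large classes of irreducible lattices, up to and including the critical value. For all but finitely many principal congruence subgroups of a uniform quaternionic lattice, and for every point and every weight, the orbit is a frame, complete, $\ell^2$-independent or a Riesz sequence precisely when $\vol(G/\Gamma)d_\alpha$ is $<$, $\le$, $\ge$ or $>|\Gamma_z|^{-1}$, respectively. For an arbitrary irreducible uniform lattice and a generic point, the same holds outside a compact set of weights. The completeness criterion is also obtained for almost every orbit of the Hilbert modular group of a real quadratic field of large discriminant. These results extend theorems of Seip, Kelly-Lyth and Jones from the disc to every dimension.
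\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$. The group $G=\mathrm{PSU}(1,1)^n\cong\mathrm{PSL}(2,\mathbb R)^n$ acts on the polydisc $\D^n$ and preserves the measure $d\mu(w)=\prod_j\pi^{-1}(1-|w_j|^2)^{-2}dA(w_j)$. Haar measure on $G$ is normalized to project onto $\mu$. For a weight $\alpha\in(1,\infty)^n$, the Bergman space $A^2_\alpha$ consists of the holomorphic functions on $\D^n$ with
\[
\|f\|^2=d_\alpha\int_{\D^n}|f(w)|^2\prod_j(1-|w_j|^2)^{\alpha_j}\,d\mu(w)<\infty,\qquad d_\alpha:=\prod_j(\alpha_j-1).
\]
Its reproducing kernels are $k_z(w)=\prod_j(1-w_j\overline{z_j})^{-\alpha_j}$; put $e_z=e_z^{(\alpha)}=k_z/\|k_z\|$. The space carries the holomorphic discrete series $\pi_\alpha$, an irreducible projective unitary representation of $G$ of formal dimension $d_\alpha$.

\subsection{Density conditions}
Let $\Gamma\le G$ be a lattice and let $\Gamma_z$ be the stabilizer of $z\in\D^n$. Up to scalars and repetitions, the orbit $\pi_\alpha(\Gamma)k_z$ is the system
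\[
\cE_\alpha=\big(e^{(\alpha)}_\lambda\big)_{\lambda\in\Gamma z}.
\]
The problem of deciding when such a system of coherent states is complete goes back to Perelomov \cite{Pe72,MP}. Call $\cE_\alpha$ \emph{$\ell^2$-independent} if $\sum c_\lambda e_\lambda=0$ with $c\in\ell^2$ forces $c=0$. The \emph{density criterion} is said to hold for $(\Gamma,z,\alpha)$ if
\begin{align}
\cE_\alpha\text{ is complete}\quad&\Longleftrightarrow\quad\vol(G/\Gamma)d_\alpha\le|\Gamma_z|^{-1},\label{D1}\\
\cE_\alpha\text{ is $\ell^2$-independent}\quad&\Longleftrightarrow\quad\vol(G/\Gamma)d_\alpha\ge|\Gamma_z|^{-1},\label{D2}
\end{align}
and if, in case $\Gamma$ is uniform (i.e., cocompact), also
\begin{align}
\cE_\alpha\text{ is a frame}\quad&\Longleftrightarrow\quad\vol(G/\Gamma)d_\alpha<|\Gamma_z|^{-1},\label{D3}\\
\cE_\alpha\text{ is a Riesz sequence}\quad&\Longleftrightarrow\quad\vol(G/\Gamma)d_\alpha>|\Gamma_z|^{-1}.\label{D4}
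\end{align}
In function-theoretic terms, \eqref{D1}, \eqref{D3} and \eqref{D4} say when $\Gamma z$ is a set of uniqueness, sampling and interpolation for $A^2_\alpha$.

Caspers and van Velthoven \cite{CvV} proved the necessity of the non-strict inequalities on all bounded symmetric domains. In their work the role of $\ell^2$-independence is played by $p_z$-separating vectors. For the disc, the converse implications come from the work of Seip \cite{Se}, Perelomov \cite{Pe74} and Kelly-Lyth \cite{KL}, and from Jones \cite{Jo} at the critical value; see also \cite[Section 9.1]{RvV}.

In higher dimensions, it is expected in \cite[Section 1.3]{CvV} that the density conditions are not sufficient. For a product $\Gamma_1\times\Gamma_2$ of Fuchsian groups they are indeed far from sufficient. If $\alpha_1$ is close to $1$ and $\alpha_2$ is large, then $\cE_\alpha$ is the tensor product of a dependent system and an incomplete one, so it has none of the four properties, whatever the value of $d_\alpha$. Related examples in Fock spaces are given in \cite{GL}. Sufficient conditions for interpolation in the ball can be found in \cite{JMT}, but no published sufficient condition for Bergman spaces in several variables seems to reach the critical value.

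The purpose of this paper is to show that \emph{irreducible} lattices, i.e., those projecting densely onto every proper subproduct of $G$, behave very differently from products.

\subsection{Congruence lattices}
Let $\mathcal O$ be a maximal order in a quaternion division algebra over a totally real field, split at exactly $n$ real places. Its elements of norm one define an irreducible uniform lattice $\Gamma_{\mathcal O}\le G$. Up to conjugacy and commensurability, every irreducible uniform lattice is of this form, see \cite[Section 1.2]{KS}.

\begin{theorem}\label{thm:A}
For all but finitely many principal congruence subgroups $\Gamma\le\Gamma_{\mathcal O}$, the equivalences \eqref{D1}--\eqref{D4} hold for every $z\in\D^n$ and every $\alpha\in(1,\infty)^n$.
\end{theorem}

\begin{theorem}\label{thm:B}
Let $n=2$. For all but finitely many real quadratic fields $F$, the Hilbert modular group $\Gamma=\mathrm{PSL}(2,\mathcal O_F)$ has the following property: for almost every $z\in\D^2$, the equivalences \eqref{D1} and \eqref{D2} hold for every $\alpha\in(1,\infty)^2$.
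\end{theorem}

A null set has to be excluded in Theorem \ref{thm:B}, see Example \ref{ex}.

\subsection{General irreducible lattices}
No congruence or largeness assumption is needed if a compact set of weights is discarded.

\begin{theorem}\label{thm:C}
Let $\Gamma\le G$ be an irreducible lattice, assumed to be uniform if $n\ge3$. Let $z\in\D^n$ satisfy $\gamma_jz_j\ne z_j$ for all $\gamma\in\Gamma\setminus\Gamma_z$ and all $j$. Then the density criterion holds for $(\Gamma,z,\alpha)$ for all $\alpha$ outside a compact subset of $(1,\infty)^n$.
\end{theorem}

The projections $\gamma\mapsto\gamma_j$ are injective on an irreducible lattice. The assumption on $z$ therefore holds off countably many coordinate hyperplanes.

All three theorems are derived from one statement, which involves the following quantities. The \emph{coherence} of $\cE_\alpha$ is
\[
\theta(\alpha)=\sup\big\{|\langle e^{(\alpha)}_\lambda,e^{(\alpha)}_\nu\rangle|:\lambda,\nu\in\Gamma z,\ \lambda\neq\nu\big\}.
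\]
With $d$ denoting the hyperbolic distance on $\D$ (curvature $-1$), let
\[
m(\Gamma)=\sup_{x\in\D^n}\#\{\gamma\in\Gamma:d(x_j,\gamma_jx_j)\le4\text{ for all }j\},
\]
which is finite if $\Gamma$ is uniform. Let $\cA^{(j)}_r$ be the operator on $L^2(\Gamma\backslash G)$ that averages the right translations by those $h$ in the $j$-th factor of $G$ with $d(h0,0)<r$. The lattice has \emph{gap} $\kappa\in(0,1]$ if
\begin{equation}\label{eq:gap}
\|\cA_r^{(j)}\phi\|\le\kappa^{-1}e^{-\kappa r}\|\phi\|\qquad\text{for all $j$, all $r>0$ and all $\phi$ of mean zero.}
\end{equation}
This is a quantitative form of the strong spectral gap, which all irreducible lattices have, see Section \ref{sec:gap}.

\begin{theorem}\label{thm:D}
Given $n$, $\kappa$ and $m$, there exists $c>0$ with the following property. Let $\Gamma\le G$ be a lattice with gap $\kappa$, and suppose that $n=2$ or $m(\Gamma)\le m$. If $z$ and $\alpha$ are such that $\theta(\alpha)<c$, then the density criterion holds for $(\Gamma,z,\alpha)$.
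\end{theorem}

A dimension count reduces \eqref{D1} and \eqref{D2} to an alternative resembling Coburn's lemma on Toeplitz operators \cite{Co}: a non-zero function vanishing on $\Gamma z$ and a non-trivial linear relation in $\cE_\alpha$ cannot both exist. In the disc this follows by dividing out a zero, which is impossible in several variables.

The substitute used here is to regard functions on $\D^n$ as vector-valued functions of one variable. The values of the functions vanishing on the orbit are then orthogonal to the Cauchy transforms of the relations. Each of these two families defines a positive element of a finite von Neumann algebra on which $\mathrm{PSU}(1,1)$ acts. When the first weight is close to $1$, both elements turn out to be almost invariant. By the spectral gap both are almost scalar, so they cannot be orthogonal. No constant in this argument depends on the dimensions of the two families, and this is why the critical value is reached. The part played by irreducibility recalls the theorem of Matei and Meyer on sampling along simple quasicrystals \cite{MM}, although the mechanism is different.

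\subsection{Scope}
The method needs a factor of $G$ isomorphic to $\mathrm{PSU}(1,1)$, so it does not apply to irreducible domains of dimension greater than one. Non-uniform lattices are treated only for $n=2$, and no claim is made about \eqref{D4} for them.

\subsection*{Organization}
Section \ref{sec:orbits} reduces the density criterion to the alternative described above. Section \ref{sec:alt} proves the alternative under an almost orthogonality assumption at an auxiliary weight. That assumption is verified in Section \ref{sec:orth}, and the four theorems are proved in Section \ref{sec:proofs}.

\section{Lattice orbits of Bergman kernels}\label{sec:orbits}

In this section $n\ge1$ and $\Gamma$ is any lattice. Throughout the paper,
\[
\Lambda=\Gamma z,\qquad D=\big(\vol(G/\Gamma)\,|\Gamma_z|\big)^{-1},
\]
and $\alpha$ is called \emph{critical} if $d_\alpha=D$. Inequalities between weights, strict or not, are meant in every coordinate.

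\subsection{Coherence and separation}
For holomorphic $f$, write $\tilde f(w)=|f(w)|\prod_j(1-|w_j|^2)^{\alpha_j/2}$. This equals $|\langle f,e_w\rangle|$ if $f\in A^2_\alpha$. One has
\begin{equation}\label{eq:overlap}
|\langle e_x,e_w\rangle|=\prod_j\cosh\big(d(x_j,w_j)/2\big)^{-\alpha_j},
\end{equation}
and consequently
\begin{equation}\label{eq:cohmono}
\theta(\beta)\le\theta(\alpha)^r\quad\text{if }\beta\ge r\alpha,\ r>0.
\end{equation}
The box $B_r(x)=\{w:d(w_j,x_j)<r\alpha_j^{-1/2}\text{ for all }j\}$ has measure $\mu(B_r)=\prod_j\sinh^2\big(r/(2\sqrt{\alpha_j})\big)$. Since $\cosh u\le e^{u^2/2}$, subharmonicity gives
\begin{equation}\label{eq:submean}
\tilde f(x)^p\le\frac{e^{n}}{\mu(B_1)}\int_{B_1(x)}\tilde f^{\,p}\,d\mu,\qquad p=1,2,
\end{equation}
and the same holds in any subset of the variables. Moreover, if $\theta(\alpha)<e^{-nr^2/2}$, then the boxes $B_r(\lambda)$, $\lambda\in\Lambda$, are disjoint by \eqref{eq:overlap}. In that case $D\mu(B_r)\le1$, so that
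\begin{equation}\label{eq:packing}
D\le(4/r^2)^n\prod_j\alpha_j .
\end{equation}

\subsection{The dimension formula}
By \eqref{eq:submean}, the analysis operator
\[
C=C_\alpha:A^2_\alpha\to\ell^2(\Lambda),\qquad Cf=(\langle f,e_\lambda\rangle)_{\lambda\in\Lambda},
\]
is bounded. Let $\cG_\alpha=CC^*$ be the Gram matrix, and let $P$ and $Q$ be the orthogonal projections onto $\ker C$ and $\ker C^*$. The vector $\pi_\alpha(\gamma)e_\lambda$ is a unimodular multiple of $e_{\gamma\lambda}$. Define the unitary $\rho(\gamma)$ on $\ell^2(\Lambda)$ by letting $\rho(\gamma)\delta_\lambda$ be the same multiple of $\delta_{\gamma\lambda}$. Then $C\pi_\alpha(\gamma)=\rho(\gamma)C$. Set
\[
t=\frac1{\vol(G/\Gamma)}\int_{\Gamma\backslash\D^n}\|Pe_x\|^2\,d\mu(x),\qquad s=\|Q\delta_z\|^2 .
\]
Thus $\cE_\alpha$ is complete if and only if $t=0$, and $\ell^2$-independent if and only if $s=0$. The next lemma is a form of the von Neumann dimension count in \cite{Jo,CvV}.

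\begin{lemma}\label{lem:dim}
One has $d_\alpha(1-t)=D(1-s)$. In particular, \eqref{D1} and \eqref{D2} both hold if and only if $st=0$.
\end{lemma}

\begin{proof}
Let $C=V|C|$ be the polar decomposition, so that $V^*V=1-P$ and $VV^*=1-Q$. The function $|\langle Ve_x,\delta_\lambda\rangle|^2$ on $\D^n\times\Lambda$ is $\Gamma$-invariant. Unfolding gives
\[
d_\alpha(1-t)=D\,d_\alpha\int_{\D^n}|\langle e_x,V^*\delta_z\rangle|^2\,d\mu(x)=D\|V^*\delta_z\|^2=D(1-s).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:mono}
Let $\alpha\le\beta$. If $\cE_\beta$ is complete, then so is $\cE_\alpha$. If $\cE_\alpha$ is $\ell^2$-independent, then so is $\cE_\beta$.
\end{lemma}

\begin{proof}
Let $\omega(w)=\prod_j(1-|w_j|^2)^{\beta_j-\alpha_j}\le1$. Then $A^2_\alpha\subseteq A^2_\beta$, and $C_\beta f=\omega^{1/2}C_\alpha f$ for $f\in A^2_\alpha$. Hence $\ker C_\alpha\subseteq\ker C_\beta$ and $\omega^{1/2}\ker C_\beta^*\subseteq\ker C_\alpha^*$.
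\end{proof}

\subsection{Frames and Riesz sequences}
A uniform lattice in $G$ has the rapid decay property \cite{Ch}. In dual form, this says that there are constants $K,l$ such that
\begin{equation}\label{eq:RD}
\sum_{\delta\in\Gamma}(1+|\delta|)^{-l}\Big(\sum_{\gamma\in\Gamma}|u(\gamma)v(\gamma\delta)|\Big)^2\le K\|u\|^2\|v\|^2,\qquad u,v\in\ell^2(\Gamma),
\end{equation}
where $|\delta|=\max_jd(0,\delta_j0)$.

\begin{proposition}\label{prop:stable}
Let $\Gamma$ be uniform and let $\alpha<\beta$.
\begin{enumerate}[(i)]
\item If $\cE_\beta$ is complete, then $\cE_\alpha$ is a frame.
\item If $\cE_\alpha$ is $\ell^2$-independent, then $\cE_\beta$ is a Riesz sequence.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal F\subset\D^n$ be a relatively compact fundamental domain. With $\omega$ as above, $\omega(\delta y)$ decays exponentially in $|\delta|$, locally uniformly in $y$.

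(i) Suppose that $C_\alpha f_k\to0$ for unit vectors $f_k\in A^2_\alpha$. The functions $\sigma_k(x)=\sum_\gamma\tilde f_k(\gamma x)^2$ are uniformly bounded by \eqref{eq:submean}, and $d_\alpha\int_{\mathcal F}\sigma_k\,d\mu=1$. Choose $x_k\in\mathcal F$ with $\inf_k\sigma_k(x_k)>0$. The pointwise convergent series
\[
F_k=\sum_{\gamma}\langle e_{x_k},\pi_\alpha(\gamma)^*f_k\rangle\,\pi_\alpha(\gamma)^*f_k
\]
has locally bounded partial sums, so $F_k$ is holomorphic. It satisfies $\tilde F_k(y)\le\sum_\gamma\tilde f_k(\gamma x_k)\tilde f_k(\gamma y)$, with equality at $y=x_k$. As $\sigma_k(z)\to0$, it follows that $F_k\to0$ on $\Lambda$. By \eqref{eq:RD}, the sums $\sum_\delta\omega(\delta y)\tilde F_k(\delta y)^2$ are bounded uniformly in $k$ and $y\in\mathcal F$. Integrating over $\mathcal F$ shows that $(F_k)$ is bounded in $A^2_\beta$. A locally uniform limit of a subsequence is then a non-zero element of $\ker C_\beta$.

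(ii) Suppose that $C_\beta^*c_k\to0$ for unit vectors $c_k\in\ell^2(\Lambda)$. With $\rho$ taken at the weight $\beta$, put
\[
b_k(\lambda)=\sum_\gamma\overline{(\rho(\gamma)^*c_k)(z)}\,(\rho(\gamma)^*c_k)(\lambda).
\]
Then $b_k(z)=|\Gamma_z|$. By \eqref{eq:RD}, the sequence $(\omega^{1/2}b_k)$ is bounded in $\ell^2(\Lambda)$, even when the terms defining $b_k$ are replaced by their moduli. For $f=e^{(\beta)}_x\in A^2_\alpha$, the order of summation may therefore be changed, and
\[
\langle\omega^{1/2}b_k,C_\alpha f\rangle=\sum_\gamma\overline{(\rho(\gamma)^*c_k)(z)}\,\langle C_\beta^*c_k,\pi_\beta(\gamma)f\rangle\longrightarrow0,
\]
because $\pi_\beta(\Gamma)f$ is a Bessel sequence. The closed span of these $f$ in $A^2_\alpha$ contains all monomials. Hence a weak limit point of $(\omega^{1/2}b_k)$ is a non-zero element of $\ker C_\alpha^*$.
\end{proof}

\begin{corollary}\label{cor:open}
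If $st=0$ for all weights in an open set, then the density criterion holds for all weights in that set.
\end{corollary}

\begin{proof}
Lemma \ref{lem:dim} gives \eqref{D1} and \eqref{D2}. For uniform $\Gamma$, Proposition \ref{prop:stable}, applied with a nearby weight, gives sufficiency in \eqref{D3} and \eqref{D4}. It remains to exclude frames and Riesz sequences at a critical weight. In either case $s=t=0$ and $C$ has closed range, so $C$ is invertible. But then $(w_1-z_1)C^{-1}\delta_z$ is a non-zero element of $\ker C$.
\end{proof}

\subsection{Generic points}

\begin{proposition}\label{prop:generic}
Suppose that, for some point $z^0$ with trivial stabilizer, $st=0$ for all weights. Then the same is true for almost every $z\in\D^n$.
\end{proposition}

\begin{proof}
After conjugating $\Gamma$, assume that $z^0=0$. Fix $\alpha$ with $\vol(G/\Gamma)d_\alpha=1$. The operators
\[
L_z:A^2_\alpha\to\ell^2(\Gamma),\qquad (L_zf)(\gamma)=\langle f,\pi_\alpha(\gamma)k_z\rangle,
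\]
depend holomorphically on $z$. The products $L_zL_w^*$ lie in the commutant of the twisted left regular representation, on which $\tr=\langle\,\cdot\,\delta_e,\delta_e\rangle$ is a trace. Along any complex line,
\[
\partial\bar\partial\,\tr\log(1+LL^*)=\tr\big((1+LL^*)^{-1}(\partial L)(1+L^*L)^{-1}(\partial L)^*\big)\ge0.
\]
Hence the functions $\tr\log(1+NL_zL_z^*)/\log N$ are plurisubharmonic. As $N\to\infty$, they converge, pointwise and locally boundedly, to the trace $q(z)\le1$ of the range projection of $L_z$. So $q$ satisfies the sub-mean value inequality on polydiscs centered at $0$. Since $q(0)=1$, it follows that $q=1$ almost everywhere.

Thus almost every $z$ has trivial stabilizer and satisfies $s=t=0$ on a countable dense set of critical weights. Fix such a $z$. By Lemma \ref{lem:mono}, $t=0$ whenever $d_\alpha<D$, and $s=0$ whenever $d_\alpha>D$. Finally, let $\alpha$ be critical and suppose that $0\ne f\in\ker C_\alpha$. At a weight $\beta>\alpha$ one has $\|Pe_x\|\ge|\langle f,e_x\rangle|/\|f\|_{A^2_\beta}$, so $t$ stays bounded away from $0$ as $\beta\to\alpha$. This contradicts $t=1-D/d_\beta$.
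\end{proof}

\subsection{Strong spectral gap}\label{sec:gap}
The norm of $\cA_r^{(j)}$ on the functions of mean zero is controlled by the spherical functions that occur in the action of the $j$-th factor on this space. A strong spectral gap means that these decay at a uniform exponential rate, and this gives \eqref{eq:gap}. Two known facts will be used; see the introduction of \cite{KS} for an account.
\begin{enumerate}[(a)]
\item Every irreducible lattice in $G$ has some gap $\kappa>0$ \cite{KM,KS}.
\item There is an absolute $\kappa>0$ that serves for all Hilbert modular groups and all congruence subgroups of the groups $\Gamma_{\mathcal O}$. This follows from the bounds towards the Ramanujan--Selberg conjecture \cite{KSh} and the Jacquet--Langlands correspondence \cite{JL}.
\end{enumerate}

\section{Equivariant operator fields and the alternative}\label{sec:alt}

Throughout this section, $\Gamma$ has gap $\kappa$ and $\alpha=(a,\alpha')$ with $a=1+\eps\le2$. Implied constants depend only on $\kappa$. The goal is the following result.

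\begin{theorem}\label{thm:alt}
There exists $c_0=c_0(\kappa)>0$ such that, if $\eps\le c_0$ and $\|\cG_{(3,\alpha')}-1\|\le c_0$, then $\cE_\alpha$ is complete or $\ell^2$-independent.
\end{theorem}

Write $G=G_1\times G'$, $\gamma=(\gamma_1,\gamma')$, $\lambda=(\lambda_1,\lambda')$ and $\pi'=\pi_{\alpha'}$. Elements of $A^2_\alpha=A^2_a\otimes H$, where $H=A^2_{\alpha'}$, are viewed as $H$-valued functions of $\zeta\in\D$. For $g\in G_1$ and any scalar or $H$-valued function $\varphi$ on $\D$, let
\[
U_g\varphi=\big((g^{-1})'\big)^{a/2}\,\varphi\circ g^{-1},
\]
with a Borel choice of branches. Let $h_w\in G_1$ be the map $\zeta\mapsto(\zeta+w)/(1+\bar w\zeta)$. For $\varphi\in C^\infty(\overline\D)$, Taylor's formula gives, uniformly on $\D$,
\begin{equation}\label{eq:taylor}
U_{h_w}\varphi=\varphi+wY_-\varphi+\bar wY_+\varphi+O(|w|^2),\qquad Y_-=-\partial+\bar\zeta^2\bar\partial,\quad Y_+=a\zeta+\zeta^2\partial-\bar\partial .
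\end{equation}
These operators satisfy
\begin{equation}\label{eq:comm}
Y_-Y_+-Y_+Y_-=-a-2(\zeta\partial-\bar\zeta\bar\partial).
\end{equation}

\subsection{A finite von Neumann algebra}
Let $\cM\subseteq L^\infty(G_1)\,\overline\otimes\,B(H)$ be the von Neumann algebra of all $X$ with
\[
X(\gamma_1g)=\pi'(\gamma')X(g)\pi'(\gamma')^*,\qquad\gamma\in\Gamma .
\]
The group $G_1$ acts on $\cM$ by $X^h(g)=X(gh)$. The function $\widehat X(g,g')=\pi'(g')^*X(g)\pi'(g')$ descends to $\Gamma\backslash G$. Its mean commutes with $\pi'(G')$, so it is a scalar $\tau(X)$. This defines a faithful normal $G_1$-invariant state on $\cM$.

The state $\tau$ is a trace. Indeed, by the orthogonality relations, $\tau(X^*X)$ is the mean over $(g,g')\in\Gamma\backslash G$ of
\[
\|\widehat X(g,g')e_0\|^2=d_{\alpha'}\int_{G'}|\langle X(g)\pi'(g')e_0,\pi'(g'y)e_0\rangle|^2\,dy,
\]
and the substitution $(g',y)\mapsto(g'y,y^{-1})$ turns this into $\tau(XX^*)$. The associated norms are denoted by $\|\cdot\|_1$ and $\|\cdot\|_2$.

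\begin{lemma}\label{lem:scalar}
Let $X\in\cM$ be positive and invariant under rotations, with $\tau(X)=1$. Suppose that $X^{h_w}=X+wZ+\bar wZ^*+o(|w|)$ in norm, with $Z\in\cM$. Then $\|X^{1/2}-1\|_2^2\lesssim\|Z\|_1$.
\end{lemma}

\begin{proof}
Choose $r=r(\kappa)$ with $\kappa^{-1}e^{-\kappa r}\le1/2$, and let $d(h0,0)<r$. For every $l\in\mathbb N$, one can write $h=h_w^lk$ with a rotation $k$ and $2l|w|\le r$. Hence $\|X^h-X\|_1\le l\|X^{h_w}-X\|_1$, and letting $l\to\infty$ gives $\|X^h-X\|_1\le r\|Z\|_1$. For $Y=X^{1/2}$, the Powers--St\o rmer inequality \cite{PS,Ha} yields $\|Y^h-Y\|_2^2\le r\|Z\|_1$.

The map $Y\mapsto\widehat Ye_0$ is a $G_1$-equivariant isometry into $L^2(\Gamma\backslash G;H)$, taken with the probability measure, and $\widehat Ye_0$ has mean $\tau(Y)e_0$. So \eqref{eq:gap} gives
\[
1-\tau(Y)^2=\|Y-\tau(Y)\|_2^2\le4\sup_{d(h0,0)<r}\|Y^h-Y\|_2^2\le4r\|Z\|_1 .
\]
Finally, $\|Y-1\|_2^2=2-2\tau(Y)\le2(1-\tau(Y)^2)$.
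\end{proof}

Fields $F=(F_g)_{g\in G_1}$ of operators from $H$ into another Hilbert space will also occur. If $F^*F\in\cM$, write $\|F\|_2=\tau(F^*F)^{1/2}$. If $F_i^*F_j\in\cM$ for $i,j=1,2$, then
\begin{equation}\label{eq:CS}
\|F_2^*F_1\|_1\le\|F_1\|_2\|F_2\|_2 .
\end{equation}
To see this, note that the matrix $(F_i^*F_j)$ is positive, so that $F_2^*F_1=|F_2|\,X\,|F_1|$ for a contraction $X\in\cM$.

\subsection{Functions vanishing on the orbit}
Suppose that $t>0$. For $f\in A^2_a$, define
\[
E_g(f):H\to A^2_\alpha,\qquad E_g(f)v=t^{-1/2}P(U_gf\otimes v).
\]
Up to unimodular factors that do not depend on $f$,
\begin{equation}\label{eq:equiv}
E_{\gamma_1g}(f)\pi'(\gamma')=\pi_\alpha(\gamma)E_g(f),\qquad E_{gh}(f)=E_g(U_hf).
\end{equation}
In particular, $E(f_2)^*E(f_1)\in\cM$ for all $f_1,f_2$.

\begin{lemma}\label{lem:E}
One has $\|E(f)\|_2=\|f\|$ for all $f\in A^2_a$, and $\big\||E(1)|-1\big\|_2^2\lesssim\eps^{1/2}$.
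\end{lemma}

\begin{proof}
The bounded quadratic form $\|E(f)\|_2^2$ is $G_1$-invariant, and it equals $1$ at $f=1$ by the definition of $t$. The first claim thus follows from Schur's lemma.

Let $M$ be multiplication by $\zeta$. The operator $U_gMU_g^*$ multiplies by the M\"obius function $g^{-1}$, so it leaves $\ker C$ invariant. Hence $E_g(M^*f)=S_gE_g(f)$ with the contraction $S_g=PU_gM^*U_g^*$. Put $\Delta=(1-S^*S)^{1/2}$. Since $M^*1=0$, $M^*(a\zeta)=1$ and $\|a\zeta\|^2=a$,
\[
Z:=E(a\zeta)^*E(1)=(\Delta E(a\zeta))^*\Delta E(1),\qquad\|\Delta E(a\zeta)\|_2^2=a-1=\eps .
\]
So $\|Z\|_1\le\eps^{1/2}$ by \eqref{eq:CS}. As $Y_-1=0$ and $Y_+1=a\zeta$, Lemma \ref{lem:scalar} applies to $X=E(1)^*E(1)$ with this $Z$.
\end{proof}

\subsection{Linear relations}
Suppose that $s>0$. The formula
\[
(Cf)(\lambda)=(1-|\lambda_1|^2)^{a/2}\langle f(\lambda_1),e_{\lambda'}\rangle
\]
makes sense for arbitrary functions $f:\D\to H$. For $\varphi\in C^\infty(\overline\D)$, define
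\[
T_g(\varphi):H\to\ell^2(\Lambda),\qquad T_g(\varphi)v=(sD/d_{\alpha'})^{-1/2}\,QC(U_g\varphi\otimes v).
\]
The sequence $C(U_g\varphi\otimes v)$ is $C(U_g1\otimes v)$ multiplied by $\varphi(g^{-1}\lambda_1)$. Hence $\varphi\mapsto T_g(\varphi)$ is continuous from the supremum norm to the operator norm, uniformly in $g$. The relations \eqref{eq:equiv} hold for $T$, with $\rho$ in place of $\pi_\alpha$. Therefore $(\varphi,\psi):=\tau(T(\psi)^*T(\varphi))$ is a $G_1$-invariant semi-inner product, and \eqref{eq:taylor} gives
\begin{equation}\label{eq:adj}
(Y_\pm\varphi,\psi)=-(\varphi,Y_\mp\psi).
\end{equation}
The kernel of $Q$ is the closure of $C(A^2_\alpha)$, which is invariant under multiplication by $g^{-1}\lambda_1$. Consequently, there are contractions $S_g$ on $\ell^2(\Lambda)$ such that
\begin{equation}\label{eq:module}
T(1)=0,\qquad T_g(\zeta\varphi)=S_gT_g(\varphi).
\end{equation}
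Write $\langle\varphi,\psi\rangle_a=\int_\D\varphi\bar\psi\,(1-|\zeta|^2)^a\,d\mu$ and $\|\varphi\|_a^2=\langle\varphi,\varphi\rangle_a$.

\begin{lemma}\label{lem:local}
If $\varphi$ and $\psi$ are supported in $\{|\zeta|\le R\}$, where $R<1$, then
\[
|(\varphi,\psi)-\langle\varphi,\psi\rangle_a|\le\eta\|\varphi\|_a\|\psi\|_a,\qquad\eta:=8(1-R^2)^{-3}\|\cG_{(3,\alpha')}-1\| .
\]
\end{lemma}

\begin{proof}
On $\{|\zeta|\le R\}$, the kernel
\[
1/\langle e^{(3)}_\zeta,e^{(3)}_\xi\rangle=(1-\bar\zeta\xi)^3(1-|\zeta|^2)^{-3/2}(1-|\xi|^2)^{-3/2}
\]
equals $1$ on the diagonal and is a Schur multiplier of norm at most $8(1-R^2)^{-3}$. Hence, for every $g\in G_1$, the Gram matrix of $(e_{\lambda'}:|g^{-1}\lambda_1|\le R)$ is within $\eta$ of the identity.

Let $q=Q\delta_z$, so that $\|q\|^2=s$. Unfolding and the orthogonality relations for $\pi'$ give
\[
(\varphi,\varphi)=\frac D{d_{\alpha'}}\int_{G_1}\|T_g(\varphi)^*\delta_z\|^2\,dg
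=\frac1s\int_{G_1}\Big\|\sum_\lambda q_\lambda(1-|\lambda_1|^2)^{a/2}\,\overline{U_g\varphi(\lambda_1)}\,e_{\lambda'}\Big\|^2dg .
\]
For each $\lambda$, the integral of $(1-|\lambda_1|^2)^a|U_g\varphi(\lambda_1)|^2$ over $G_1$ is $\|\varphi\|_a^2$. This proves the claim for $\psi=\varphi$. The general case follows because both forms are Hermitian.
\end{proof}

Put $u=|\zeta|^2$. Fix a smooth non-decreasing function $\chi=\chi(u)$ that vanishes near $0$ and equals $1$ for $u\ge1/4$. The truncated Cauchy kernel and its norm are denoted by
\[
\varphi_0=\chi/\zeta,\qquad N=\|T(\varphi_0)\|_2 .
\]
From now on, assume that $\|\cG_{(3,\alpha')}-1\|\le1$. Then Lemma \ref{lem:local} gives
\begin{equation}\label{eq:loc}
\|T(\varphi)\|_2\lesssim\|\varphi\|_\infty\qquad\text{if $\varphi$ is supported in $\{|\zeta|\le1/2\}$.}
\end{equation}

\begin{lemma}\label{lem:T}
For every $N_0\ge1$ there exists $c>0$, depending only on $N_0$, such that $\|\cG_{(3,\alpha')}-1\|\le c$ implies
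\[
N\ge N_0\qquad\text{and}\qquad\big\|N^{-1}|T(\varphi_0)|-1\big\|_2^2\lesssim N^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $\varphi_1=Y_-\varphi_0$ and $b=\eps(1-\chi)+(1-u)\chi'$. Differentiation gives
\begin{equation}\label{eq:Yphi}
Y_+\varphi_0=\eps-b,\qquad\zeta\varphi_1=\varphi_0-\bar\zeta(1-u)\chi',\qquad\zeta\varphi_0=1-(1-\chi).
\end{equation}
Since $T(1)=0$, it follows from \eqref{eq:loc} that
\begin{equation}\label{eq:three}
\|T(Y_+\varphi_0)\|_2\lesssim1,\qquad\|T(\zeta\varphi_1)\|_2=N+O(1),\qquad\|T(\zeta\varphi_0)\|_2\lesssim1 .
\end{equation}

\textbf{Step 1.} \emph{(Size of $N$).} Since $\int^1du/(1-u)=\infty$, there is a smooth real function $\psi=\psi(u)$, compactly supported in $\D$ and equal to $1$ for $u\le1/4$, such that
\[
\int_0^1(1-u)\psi'(u)^2\,du\le(4N_0)^{-2}.
\]
Then $Y_-\psi=-\bar\zeta(1-u)\psi'$ satisfies $\|Y_-\psi\|_a\le(4N_0)^{-1}$, while
\[
\langle b,\psi\rangle_a\ge\int_0^{1/4}(1-u)^\eps\chi'(u)\,du\ge3/4 .
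\]
If $c$ is small enough in terms of $\psi$, then Lemma \ref{lem:local} gives $|(b,\psi)|\ge1/2$ and $\|T(Y_-\psi)\|_2\le(2N_0)^{-1}$. By \eqref{eq:Yphi} and \eqref{eq:adj}, $(b,\psi)=(\varphi_0,Y_-\psi)$. Hence $N\ge N_0$.

\textbf{Step 2.} \emph{(Almost invariance).} The commutator \eqref{eq:comm} multiplies $\varphi_0$ by $2-a=1-\eps$. So \eqref{eq:adj} yields
\[
\|T(\varphi_1)\|_2^2=(1-\eps)N^2+\|T(Y_+\varphi_0)\|_2^2\le N^2+O(1).
\]
With $S$ from \eqref{eq:module} and $\Delta=(1-S^*S)^{1/2}$, this and \eqref{eq:three} give
\[
\|\Delta T(\varphi_1)\|_2^2=\|T(\varphi_1)\|_2^2-\|T(\zeta\varphi_1)\|_2^2\lesssim N .
\]
The element $X=N^{-2}T(\varphi_0)^*T(\varphi_0)$ is invariant under rotations. By \eqref{eq:taylor}, it satisfies the assumptions of Lemma \ref{lem:scalar} with
\begin{align*}
N^2Z&=T(\varphi_0)^*T(\varphi_1)+T(Y_+\varphi_0)^*T(\varphi_0)\\
&=(\Delta T(\varphi_0))^*\Delta T(\varphi_1)+T(\zeta\varphi_0)^*T(\zeta\varphi_1)+T(Y_+\varphi_0)^*T(\varphi_0).
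\end{align*}
By \eqref{eq:CS}, the three terms have trace norms $O(N^{3/2})$, $O(N)$ and $O(N)$. Thus $\|Z\|_1\lesssim N^{-1/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:alt}}
Suppose that $s>0$ and $t>0$. Fix $g\in G_1$ and $F\in\ker C$. Write $F=U_gf$ with $f=\sum_{k\ge0}f_k\zeta^k$ and $f_k\in H$. The function $(f-f_0)/\zeta$ belongs to $A^2_\alpha$, and
\[
\frac{f-f_0}\zeta=\varphi_0f-\varphi_0f_0+\sum_{k\ge1}\chi_kf_k,\qquad\chi_k:=(1-\chi)\zeta^{k-1}.
\]
Apply $QCU_g$ to this identity. The left-hand side is annihilated because $QC=0$ on $A^2_\alpha$. The term $\varphi_0f$ is annihilated because $CF=0$.

Let $p_k=\zeta^k/\|\zeta^k\|^2\in A^2_a$. Then $f_k=t^{1/2}E_g(p_k)^*F$, and $E_g(p_k)^*$ vanishes on $(\ker C)^\perp$. Hence
\begin{equation}\label{eq:key}
T(\varphi_0)E(1)^*=\sum_{k\ge1}T(\chi_k)E(p_k)^* .
\end{equation}
The series converges in norm, uniformly in $g$, since $\|\chi_k\|_\infty\le2^{1-k}$ and $\|p_k\|^2\le k+1$.

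Let $T(\varphi_0)=V|T(\varphi_0)|$ and $E(1)=W|E(1)|$ be the pointwise polar decompositions. The fields $V$ and $W$ transform under $\Gamma$ in the same way as $T$ and $E$. So $V^*T(\chi_k)$ and $W^*E(p_k)$ belong to $\cM$. Multiply \eqref{eq:key} by $V^*$ on the left and by $W$ on the right, and take the trace. By \eqref{eq:loc} and Lemma \ref{lem:E},
\[
\tau\big(|T(\varphi_0)|\,|E(1)|\big)\le\sum_{k\ge1}\|T(\chi_k)\|_2\|E(p_k)\|_2\lesssim\sum_{k\ge1}2^{-k}\sqrt{k+1}\lesssim1 .
\]
On the other hand, let $N_0$ be large and then $c_0$ small. By Lemmas \ref{lem:E} and \ref{lem:T}, the unit vectors $|E(1)|$ and $N^{-1}|T(\varphi_0)|$ of $L^2(\cM)$ are both within $1/2$ of the identity. Their inner product is thus at least $1/2$, and the trace above is at least $N_0/2$. For $N_0$ large in terms of $\kappa$, this is a contradiction. \qed

\section{Almost orthogonality of sparse orbits}\label{sec:orth}

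Throughout this section, $\alpha$ is an arbitrary weight, $I=\{j:\alpha_j<3\}$, and $\Gamma$ has gap $\kappa$. It is assumed that $m(\Gamma)\le m$ or $|I|\le1$. Implied constants depend only on $n$, $\kappa$ and $m$.

\begin{proposition}\label{prop:orth}
For every $\eta>0$ there exists $c=c(\eta,n,\kappa,m)>0$ such that $\theta(\alpha)\le c$ and $D\le c\,d_\alpha$ imply $\|\cG_\alpha-1\|\le\eta$.
\end{proposition}

For weights close to $1$, the kernels \eqref{eq:overlap} are far from integrable, and separation alone does not control the Gram matrix. Their slowly decaying part will be handled by a Carleson estimate, which in turn rests on a lattice point count. In what follows, $\theta(\alpha)$ is assumed to be so small that the boxes $B_1(\lambda)$ are disjoint.

\subsection{Counting}
The next lemma uses the familiar passage from a spectral gap to a counting estimate, as in \cite{DRS}. For $x\in\D^n$, put
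\[
m_x=|\Gamma_z|^{-1}\,\#\{\gamma\in\Gamma:\gamma x\in B_4(x)\}\le m(\Gamma).
\]

\begin{lemma}\label{lem:count}
Let $I\neq\emptyset$, and let $r_j\ge0$ for $j\in I$. The number of $\lambda\in\Lambda$ with $d(\lambda_j,x_j)\le r_j$ for $j\in I$ and $d(\lambda_j,x_j)<\alpha_j^{-1/2}$ for $j\notin I$ is
\[
\lesssim e^{\sum r_j}\Big(D\prod_{j\notin I}(\alpha_j-1)^{-1}+m_x^{1/2}e^{-\kappa\max r_j}\Big).
\]
\end{lemma}

\begin{proof}
Let $v=\mu(B_1)\asymp\mu(B_2)\asymp\prod_{j\notin I}(\alpha_j-1)^{-1}$. On $\Gamma\backslash\D^n$, the functions $\phi=\sum_{\lambda}1_{B_1(\lambda)}$ and $\psi=\sum_{\gamma}1_{B_2(\gamma x)}$ satisfy
\[
\int\phi=\int\phi^2=v/|\Gamma_z|,\qquad\int\psi\lesssim v,\qquad\int\psi^2\lesssim m_x|\Gamma_z|v .
\]
Let $\cA=\prod_{j\in I}\cA^{(j)}_{r_j+2}$. Subtracting the mean of $\phi$ and using \eqref{eq:gap} gives
\[
\int_{B_2(x)}\cA\phi\,d\mu=\langle\cA\phi,\psi\rangle\lesssim Dv^2+v\,m_x^{1/2}e^{-\kappa\max r_j}.
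\]
For a point $\lambda$ that is counted, let $x^\lambda$ have coordinates $x_j$ for $j\in I$ and $\lambda_j$ for $j\notin I$. Then $B_1(x^\lambda)\subseteq B_2(x)$, and $\cA1_{B_1(\lambda)}\gtrsim e^{-\sum r_j}$ on $B_1(x^\lambda)$. So each such $\lambda$ contributes $\gtrsim ve^{-\sum r_j}$ to the integral.
\end{proof}

\subsection{A Carleson estimate}
In the variables $j\in I$, replace the disc by the upper half-plane. Let $L\ge1$. For $J\subseteq I$, let $\lambda^J$ be the point obtained from $\lambda$ by multiplying $\operatorname{Im}\lambda_j$ by $L$ for each $j\in J$.

\begin{lemma}\label{lem:carleson}
If $J\ne\emptyset$ and $\theta(\alpha)$ is small enough in terms of $n$ and $L$, then
\[
\sum_{\lambda\in\Lambda}\tilde f(\lambda^J)^2\lesssim L^{|J|}\big(D/d_\alpha+L^{-\kappa/2}\big)\|f\|^2,\qquad f\in A^2_\alpha .
\]
\end{lemma}

\begin{proof}
Let $K$ be a sufficiently large constant multiple of $L^{|J|}(D/d_\alpha+L^{-\kappa/2})$. Put $\eps_j=\alpha_j-1$; products below are over $j\in I$. Fix values $u=(u_j)_{j\notin I}$ of the remaining variables. Let $\mathcal P$ be the family of points $p=(\lambda^J_j)_{j\in I}$, indexed by those $\lambda$ with $d(\lambda_j,u_j)<\alpha_j^{-1/2}$ for all $j\notin I$. Write $\tilde f(x+iy,u)=|F(x+iy)|\prod y_j^{\alpha_j/2}$ with $F$ holomorphic. By \eqref{eq:submean} in the variables $j\notin I$, it is enough to prove that
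\begin{equation}\label{eq:slice}
\sum_{p\in\mathcal P}\tilde f(p,u)^2\lesssim K\iint|F(x+iy)|^2\prod\eps_jy_j^{\eps_j-1}\,dx\,dy .
\end{equation}
In doing so, $\mathcal P$ may be replaced by a finite subfamily. For $l\in\mathbb Z^I$, let
\[
W_l=\{y:l_j\le\eps_j\log y_j<l_j+1\text{ for }j\in I\},\qquad\mathcal P_l=\{p\in\mathcal P:\operatorname{Im}p\in W_l\}.
\]
To $p=x+iy$ attach the rectangle $R_p=\prod[x_j-y_j,x_j+y_j]$.

\textbf{Step 1.} \emph{(Overlaps).} It is first shown that, for $p\in\mathcal P_l$,
\begin{equation}\label{eq:overlaps}
\sum_{q\in\mathcal P_l,\ |R_q|\le|R_p|}|R_p\cap R_q|\le K|R_p| .
\end{equation}
Sort the points $q$ by the vector $k$ with entries $k_j=\lceil\log(\operatorname{Im}p_j/\operatorname{Im}q_j)\rceil$. Only $O(\prod\eps_j^{-1})$ vectors occur. Each has $\sum k_j\ge0$, and hence $\max k_j^+\ge\max|k_j|/n$, where $k_j^\pm=\max(\pm k_j,0)$. For $q$ of type $k$, one has $|R_p\cap R_q|\lesssim e^{-\sum k_j^+}|R_p|$.

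Let $o$ be the point with $o_j=\operatorname{Re}p_j+ie^{k_j^-}\operatorname{Im}p_j$ for $j\in I$, and $o_j=u_j$ otherwise. If $R_q$ meets $R_p$, then $|\operatorname{Re}(q_j-o_j)|\lesssim\operatorname{Im}o_j$ and $\operatorname{Im}q_j\asymp e^{-k_j^+}\operatorname{Im}o_j$. It follows that $d(q_j,o_j)\le k_j^++O(1)$. The element of $\Lambda$ indexing $q$ is therefore counted by Lemma \ref{lem:count}, with center $o$ and radii $r_j=k_j^++1_J(j)\log L+O(1)$.

If $m(\Gamma)\le m$, then $m_o\le m$. If instead $|I|=1$, then $k\ge0$, so $o=(p,u)\in B_{1+2\log L}(\lambda)$, where $\lambda$ indexes $p$. For small $\theta(\alpha)$, the condition $\gamma o\in B_4(o)$ then forces $\gamma\lambda=\lambda$, so $m_o\le1$. In both cases, the left-hand side of \eqref{eq:overlaps} is
\[
\lesssim|R_p|\,L^{|J|}\sum_k\Big(\frac D{d_\alpha}\prod\eps_j+L^{-\kappa/2}e^{-\kappa\max|k_j|/(2n)}\Big),
\]
which proves \eqref{eq:overlaps}.

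\textbf{Step 2.} \emph{(Maximal function).} The rectangles are now treated in the manner of C\'ordoba and Fefferman \cite{CF}. For $p\in\mathcal P_l$, let $E_p$ be the set of points of $R_p$ lying in at most $2K$ of the rectangles $R_q$ from \eqref{eq:overlaps}. Then $|E_p|\ge|R_p|/2$. Also $\sum_{p\in\mathcal P_l}1_{E_p}\le2K$, as one sees at a point $\xi$ by considering a largest $R_p$ with $\xi\in E_p$.

Let $v\in W_{l-(2,\dots,2)}$. For $p\in\mathcal P_l$, one has $\operatorname{Im}p_j\ge e^{1/2}v_j$ and $(\operatorname{Im}p_j)^{\eps_j}\le e^3v_j^{\eps_j}$. By the Paley--Wiener representation, $F_v=F(\,\cdot+iv)$ lies in the Hardy space $H^2$, so it is the Poisson integral of its values on $\mathbb R^I$. Hence $|F(p)|\lesssim F_v^*$ on $R_p$, where $F_v^*$ is the strong maximal function. The $L^2$-boundedness of the strong maximal operator gives
\[
\sum_{p\in\mathcal P_l}\tilde f(p,u)^2\lesssim\prod v_j^{\eps_j}\sum_{p\in\mathcal P_l}|E_p|\,|F(p)|^2\lesssim K\prod v_j^{\eps_j}\int_{\mathbb R^I}|F(x+iv)|^2\,dx .
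\]
Average over $v$ with respect to the probability measure $\prod\eps_j\,dv_j/v_j$ on $W_{l-(2,\dots,2)}$, and sum over $l$. This yields \eqref{eq:slice}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:orth}}
The norm $\|\cG_\alpha-1\|$ does not depend on the phases of the kernels. In each variable $j\in I$, choose them such that
\[
\langle e_{x+iy},e_{x'+iy'}\rangle=(4yy')^{\alpha_j/2}\,h(y+y'),\qquad h(\sigma)=\big(\sigma+i(x-x')\big)^{-\alpha_j}.
\]
Let $b_\lambda$ be obtained from the tensor product $e_\lambda$ by replacing each factor $e_{x+iy}$ with $j\in I$ by $e_{x+iy}-L^{-\alpha_j/2}e_{x+iLy}$. Thus
\[
b_\lambda=\sum_{J\subseteq I}(-1)^{|J|}L^{-\sum_{j\in J}\alpha_j/2}\,e_{\lambda^J}.
\]
By Lemma \ref{lem:carleson}, the synthesis operator of $(e_\lambda-b_\lambda)_\lambda$ has norm
\[
\delta\lesssim(D/d_\alpha+L^{-\kappa/2})^{1/2}.
\]
In particular, $\big|\|b_\lambda\|-1\big|\le\delta$.

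In a variable $j\in I$, the inner product of two modified factors is
\[
(4yy')^{\alpha_j/2}\big[h(y+y')-h(Ly+y')-h(y+Ly')+h(Ly+Ly')\big].
\]
The second difference is at most $L^2yy'|h''(y+y')|$ in modulus. Put $\beta_j=\alpha_j+2$ for $j\in I$ and $\beta_j=\alpha_j$ otherwise, and let $\beta'=5\beta/6$. For $\lambda\ne\nu$, it follows that
\[
|\langle b_\lambda,b_\nu\rangle|\lesssim L^{2n}|\langle e^{(\beta)}_\lambda,e^{(\beta)}_\nu\rangle|\le L^{2n}\theta(\alpha)^{1/6}|\langle e^{(\beta')}_\lambda,e^{(\beta')}_\nu\rangle| .
\]
For small $\theta(\alpha)$, the boxes $B_1(\nu)$ belonging to the weight $\beta'$ are disjoint, by \eqref{eq:cohmono}. Since all $\beta_j'\ge5/2$, inequality \eqref{eq:submean} with $p=1$ gives
\[
\sum_\nu|\langle e^{(\beta')}_\lambda,e^{(\beta')}_\nu\rangle|\lesssim\prod_{j=1}^n\frac{\beta'_j}{\beta'_j/2-1}\lesssim1 .
\]
By Schur's test, the off-diagonal part of the Gram matrix of $(b_\lambda)$ has norm $\lesssim L^{2n}\theta(\alpha)^{1/6}$. Choose $L$ large and then $c$ small. Both this norm and $\delta$ become arbitrarily small, and so does $\|\cG_\alpha-1\|$. \qed

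\section{Sufficiency of the density conditions}\label{sec:proofs}

\subsection{Orbits of small coherence}

\begin{proof}[Proof of Theorem \ref{thm:D}]
By \eqref{eq:cohmono}, the set $\{\alpha:\theta(\alpha)<c\}$ is open. In view of Corollary \ref{cor:open}, it suffices to prove that $st=0$ when $\theta(\alpha)$ is small. Order the variables so that $a=\alpha_1$ is the smallest entry of $\alpha=(a,\alpha')$.

First let $\alpha$ be critical. If $\theta(\alpha)<e^{-nr^2/2}$, then \eqref{eq:packing} gives $1-1/a\le4/r^2$. So $a-1$ is small when $\theta(\alpha)$ is small. The weight $(3,\alpha')$ then has coherence at most $\theta(\alpha)$, and $D/d_{(3,\alpha')}=(a-1)/2$. If $n=2$, at most one of its entries is below $3$. Hence Proposition \ref{prop:orth} applies to $(3,\alpha')$, and Theorem \ref{thm:alt} gives $st=0$. By Lemma \ref{lem:dim}, there is thus $c_1=c_1(n,\kappa,m)>0$ such that $s=t=0$ at every critical weight of coherence at most $c_1$.

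Now let $\alpha$ be non-critical, with $\theta(\alpha)<c\le c_1^3$. There are three cases.
\begin{enumerate}[(i)]
\item If $d_\alpha<D$, choose a critical $\beta\ge\alpha$. Then $\theta(\beta)\le c_1$, and $\cE_\alpha$ is complete by Lemma \ref{lem:mono}.
\item If $d_\alpha>D$ and $a<3$, then $\beta=(1+D/d_{\alpha'},\alpha')$ is critical and $\alpha/3\le\beta\le\alpha$. So $\theta(\beta)\le c_1$, and $\cE_\alpha$ is $\ell^2$-independent by Lemma \ref{lem:mono}.
\item If $a\ge3$, then $D/d_\alpha$ is small by \eqref{eq:packing}. For small $c$, Proposition \ref{prop:orth} shows that $\cE_\alpha$ is a Riesz sequence.\qedhere
\end{enumerate}
\end{proof}

\subsection{Irreducible lattices}

\begin{proof}[Proof of Theorem \ref{thm:A}]
All principal congruence subgroups $\Gamma$ have a common gap, and $m(\Gamma)\le m(\Gamma_{\mathcal O})$. Let $c$ be the corresponding constant of Theorem \ref{thm:D}, and choose $R$ with $\cosh(R/2)>1/c$. Consider the non-trivial elements of $\Gamma_{\mathcal O}$ that move some point by at most $R$ in every coordinate. By cocompactness, they form finitely many conjugacy classes. Principal congruence subgroups are normal, and each non-trivial element lies in only finitely many of them. So all but finitely many $\Gamma$ contain no such element. For these, \eqref{eq:overlap} gives $\theta(\alpha)<c$ for all $z$ and $\alpha$.
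\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Choose $c$ and $R$ as in the previous proof, for the common gap of the Hilbert modular groups. No bound on $m(\Gamma)$ is needed since $n=2$. Put $L=(2\cosh R)^{1/2}$. In the product of two upper half-planes, let $z^0=(i/(2L),2iL)$. For a real matrix $g=\left(\begin{smallmatrix}p&q\\u&v\end{smallmatrix}\right)$ of determinant one,
\[
2\cosh d(iy,g\cdot iy)=p^2+(q/y)^2+(uy)^2+v^2 .
\]
Suppose that $\gamma=\left(\begin{smallmatrix}p&q\\u&v\end{smallmatrix}\right)\in\mathrm{SL}(2,\mathcal O_F)$ moves both coordinates of $z^0$ by at most $R$, and denote the two real embeddings by subscripts. Then both embeddings of all entries are at most $2L^2$ in modulus, and $|q_1|,|u_2|\le1/2$.

Every $x\in\mathcal O_F\setminus\mathbb Z$ satisfies $|x_1-x_2|\ge\operatorname{disc}(F)^{1/2}$. If $\operatorname{disc}(F)>16L^4$, all entries of $\gamma$ are therefore rational integers. Then $q=u=0$ and $\gamma=\pm1$. So $z^0$ has trivial stabilizer, and its orbit satisfies $\theta(\alpha)<c$ for all $\alpha$. The result follows from Theorem \ref{thm:D}, Proposition \ref{prop:generic} and Lemma \ref{lem:dim}.
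\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $c$ be the constant of Theorem \ref{thm:D} for $\Gamma$. For all but finitely many $\gamma\notin\Gamma_z$, the product $\prod_j\cosh(d(z_j,\gamma_jz_j)/2)^{-\alpha_j}$ is below $c/2$ for every $\alpha$. For the remaining $\gamma$, all distances $d(z_j,\gamma_jz_j)$ are positive. Hence there is $a_0>1$ such that $\theta(\alpha)<c$ whenever $\max_j\alpha_j\ge a_0$, and $st=0$ for these weights.

Next, suppose that $\max_j\alpha_j\le a_0$ and $\alpha_i-1<\eps_0:=D(a_0-1)^{1-n}$ for some $i$. Raising all other entries to $a_0$ gives a weight $\beta\ge\alpha$ with $\theta(\beta)<c$ and $d_\beta<D$. So $\cE_\beta$ is complete, and hence so is $\cE_\alpha$. Thus $st=0$ outside $[1+\eps_0,a_0]^n$, and Corollary \ref{cor:open} applies.
\end{proof}

\begin{example}\label{ex}
Let $\Gamma=\mathrm{PSL}(2,\mathcal O_F)$ with $F$ real quadratic of large discriminant. Then $\vol(G/\Gamma)>1$, by \eqref{eq:packing} applied to the point $z^0$ above with $R$ large. Let $z=(w,w)$ have trivial stabilizer, and let $\alpha=(2,2)$, so that $d_\alpha>D$. The kernels along $\mathrm{PSL}(2,\mathbb Z)z$ have the same Gram matrix as the kernels of $A^2_4(\D)$ along $\mathrm{PSL}(2,\mathbb Z)w$. The latter orbit has density $12$, while $d_4=3$. By Lemma \ref{lem:dim}, these kernels are not $\ell^2$-independent. Hence \eqref{D2} fails at $z$.
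\end{example}

\end{document}
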